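\documentclass[reqno,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\tow}{\dim_{\mathrm{tow}}}
\newcommand{\ftow}{\dim_{\mathrm{ftow}}}
\newcommand{\am}{\dim_{\mathrm{am}}}
\DeclareMathOperator{\dad}{dad}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\RR}{RR}
\DeclareMathOperator{\Rot}{Rot}

\title[Tower Dimension for Free Actions and on Manifolds]{Tower Dimension for Free Actions and for Minimal Homeomorphisms of Manifolds}
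\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a free $\Z^n$-action on a finite-dimensional compact metrizable space has tower dimension $n$, $n+1$ or $n+2$, and that the value is $n+2$ on locally connected continua with trivial first cohomology. For free actions of finite dynamic asymptotic dimension, a bound independent of the dimension of the space holds whenever the group has a finite-dimensional classifying space. We compute the tower dimension of every minimal homeomorphism of a closed connected manifold from its rotation numbers. In the uniquely ergodic case it equals two plus the real rank of the crossed product. It follows that tower dimension differs from amenability dimension.
\end{abstract}

\maketitle

\section{Introduction}

Kerr's tower dimension \cite{Kerr} is a dynamical counterpart of nuclear dimension. It counts the castles needed to cover a space so that every point lies deep inside some tower. For a free action of a countable group $G$ on a compact metrizable space $X$, it sits in the middle of a chain formed by the dynamic asymptotic, amenability, tower, fine tower and diagonal dimensions \cite{GWY,Kerr,LLW}:
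\[
\dad\le\am\le\tow\le\ftow\le\dim_{\mathrm{diag}}.
\]
The two ends behave quite differently. If $X$ is finite-dimensional, then the first term is $\asdim(G)$ whenever it is finite, by a theorem of Pilgrim \cite{Pilgrim}. The last two terms are at least $\dim(X)$. For tower dimension itself, the general upper bound is Kerr's estimate \cite[Theorem~5.14]{Kerr}
\begin{equation}\label{eq:kerr}
\tow(X,G)+1\le(\dad(X,G)+1)(\dim(X)+1).
\end{equation}

Recent work shows that tower dimension does see the topology of $X$. Chinen and Yamauchi \cite{CY} proved a lower bound which gives $\am\ge2$ for free $\Z$-actions on path-connected spaces. Li and Wang \cite{LW} proved $\tow\ge 2$ for minimal homeomorphisms of infinite locally connected continua, and showed that the value is exactly two on the circle. For a minimal homeomorphism of a closed connected $m$-manifold, these results and \eqref{eq:kerr} leave every value from $2$ to $2m+1$ open.

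\begin{quest}\label{q:main}
Does tower dimension grow with the dimension of the space? What is its value for a minimal homeomorphism of a manifold, and can it differ from the amenability dimension?
\end{quest}

We answer all three parts. Write $\gd(G)$ for the least dimension of a $K(G,1)$-complex. Our first result removes the dimension of the space from \eqref{eq:kerr}.

\begin{thmx}[see Theorem~\ref{thm:upper}]\label{thm:A}
Let a countably infinite group $G$ act freely, with finite dynamic asymptotic dimension, on a finite-dimensional compact metrizable space $X$. Then
\[
\tow(X,G)\le\asdim(G)+\gd(G)+1.
\]
\end{thmx}

No bound in terms of the group alone holds for all groups with torsion: by the Borsuk--Ulam theorem, the antipodal action on $S^m$ has tower dimension at least $m$. For free abelian groups we obtain the sharp bound.

\begin{thmx}[see Theorems~\ref{thm:upper} and~\ref{thm:lower}]\label{thm:B}
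Let $n\ge1$, and let $\Z^n$ act freely on a nonempty finite-dimensional compact metrizable space $X$. Then
\[
n\le\tow(X,\Z^n)\le n+2.
\]
Moreover,
\begin{enumerate}[label=(\roman*)]
\item the value is $n$ if and only if $\Z^n$ acts freely on the set of connected components of $X$;
\item the value is $n+2$ if $X$ is connected and locally connected and $H^1(X;\Z)=0$.
\end{enumerate}
\end{thmx}

All three values occur. Free Cantor actions give $n$. If we embed $\Z^n$ in the circle group, then its action on the circle gives $n+1$, and its action on $S^3\subseteq\mathbb C^2$ by scalars gives $n+2$.

For the upper bounds, we code $X$ by a zero-dimensional system $C$. At any given accuracy, the coding fails to be continuous only on a set that each orbit meets boundedly often. On a long neighborhood of this set the orbits break into finite pieces, and this allows us to map the neighborhood equivariantly to a fixed model space $Z$. For $\Z^n$, the model is the circle. Interpolating slowly gives an approximate factor map to the join $C*Z$, whose dimension does not depend on $X$.

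For the lower bound, a tower cover with $n+2$ colors produces a continuous family of essential $n$-cycles in an $(n+1)$-dimensional complex, parametrized by $X$. The variation of this family is recorded by circle-valued functions supported in tower levels. An invariant measure singles out one complementary component of each level, and any two of these components meet. If the circle-valued functions have real lifts, we normalize the lifts on these components and find that the cycles are boundaries, which is impossible.

When $H^1(X;\Z)\ne0$, this argument forces some levels to carry cohomology classes, and analyzing those classes gives an exact answer. Let $T$ be a homeomorphism of a connected space $X$, with space $M_T(X)$ of invariant probability measures. Consider the functions $u\in C(X,\R)$ that are congruent modulo $1$ to $f\circ T-f$ for some $f\in C(X,\R/\Z)$. Their \emph{rotation numbers} $\mu\mapsto\int u\,d\mu$ form a subgroup $\mathcal R(X,T)$ of $C(M_T(X),\R)$.

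\begin{thmx}[see Theorem~\ref{thm:Z}]\label{thm:C}
Let $T$ be a minimal homeomorphism of an infinite, connected, locally connected compact metrizable space $X$ such that $H^1(X;\Z)$ has finite rank. Then
\[
\tow(X,\Z)=
\begin{cases}
2,&\text{if the uniform closure of $\mathcal R(X,T)$ contains the constants},\\
3,&\text{otherwise.}
\end{cases}
\]
\end{thmx}

Theorem~\ref{thm:Zn} is the analogue for uniquely ergodic $\Z^n$-actions. Exel \cite{Exel} identified rotation numbers with the values of traces on $K_0$, and Lin and Phillips \cite{LP} showed that density of these values gives real rank zero. Their theorems let us read the tower dimension from the crossed product alone, without its diagonal.

\begin{corx}[see Corollary~\ref{cor:rr}]\label{cor:D}
For a minimal homeomorphism $T$ of a closed connected manifold $X$ of positive dimension, the tower dimension is determined by the $\mathrm C^*$-algebra $C(X)\rtimes_T\Z$. If $T$ is uniquely ergodic, then
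\[
\tow(X,\Z)=2+\RR(C(X)\rtimes_T\Z),
\]
where $\RR$ denotes real rank.
\end{corx}

Every odd-dimensional sphere has minimal diffeomorphisms \cite{FH}. These separate the four dynamical dimensions at once. We know of no earlier example in which amenability dimension and tower dimension differ.

\begin{corx}[see Corollary~\ref{cor:sphere}]\label{cor:E}
Every minimal homeomorphism of $S^m$, with $m\ge5$ odd, satisfies
\[
\dad=1,\qquad\am=2,\qquad\tow=3,\qquad\ftow\ge m.
\]
\end{corx}

We do not know whether Theorem~\ref{thm:A} is close to optimal for nonabelian groups.

\begin{quest}
Is $\tow(X,G)-\asdim(G)$ bounded as $G$ ranges over the torsion-free polycyclic groups and $X$ over their free finite-dimensional compact metrizable $G$-spaces?
\end{quest}

Section~\ref{sec:prelim} fixes the definitions and states the known results that we use. Section~\ref{sec:upper} contains the upper bounds, including Theorem~\ref{thm:A}. In Section~\ref{sec:lower} we attach cycles to tower covers and complete the proof of Theorem~\ref{thm:B}. Section~\ref{sec:exact} treats spaces with nontrivial first cohomology and proves Theorem~\ref{thm:C} and the two corollaries.

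\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a countably infinite group with identity $e$, and $X$ is a nonempty compact metrizable $G$-space. The letter $E$ denotes a finite symmetric subset of $G$ containing $e$. In $\Z^n$ we write $B_L=[-L,L]^n\cap\Z^n$, and $e_1,\dots,e_n$ is the standard basis.

We write $\T=\R/\Z$ additively. The \v Cech group $H^1(X)=H^1(X;\Z)$ is the group of homotopy classes $[f]$ of maps $f\in C(X,\T)$. It is torsion-free, and $[f]=0$ exactly when $f$ has a \emph{lift}, that is, a continuous real function congruent to $f$ modulo $1$. A \emph{Peano continuum} is a connected, locally connected compact metrizable space.

\subsection{Tower, amenability and dynamic asymptotic dimensions}

\begin{defi}[{\cite[Section~4]{Kerr}}]
An \emph{open tower} $(V,S)$ consists of an open \emph{base} $V\subseteq X$ and a finite \emph{shape} $S\subseteq G$ whose \emph{levels} $sV$, $s\in S$, are pairwise disjoint. The level $sV$ is \emph{$E$-interior} if $Es\subseteq S$. A family of towers is \emph{$E$-Lebesgue} if its $E$-interior levels cover $X$, and it is a \emph{castle} if no two of its levels meet.

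The \emph{tower dimension} $\tow(X,G)$ is the least $d$ such that, for every $E$, some finite $E$-Lebesgue family of open towers is a union of $d+1$ castles. We call these castles the \emph{colors}. The \emph{fine tower dimension} $\ftow(X,G)$ also requires the levels to be arbitrarily small.
\end{defi}

Given a finite $E$-Lebesgue family $\{(V_i,S_i)\}$, shrinking the cover by $E$-interior levels gives compact sets $K_i\subseteq V_i$ such that
\begin{equation}\label{eq:shrink}
X=\bigcup\{sK_i: Es\subseteq S_i\}.
\end{equation}

For $K\subseteq X$ and $x\in K$, an \emph{$E$-chain in $K$} from $x$ is a sequence $e=g_0,g_1,\dots,g_l$ with $g_{j+1}\in Eg_j$ and $g_jx\in K$ for all $j$. Let $K[x]$ be the set of group elements occurring in such chains. We call $K$ \emph{$E$-bounded} if one finite subset of $G$ contains every $K[x]$.

\begin{defi}[{\cite{GWY} and \cite[Section~5]{Kerr}}]
The \emph{dynamic asymptotic dimension} $\dad(X,G)$ is the least $d$ such that, for every $E$, the space $X$ is a union of $d+1$ open $E$-bounded sets. The \emph{amenability dimension} $\am(X,G)$ is the least $d$ with the following property. For every $E$ and $\varepsilon>0$, there is a continuous map $p$ from $X$ to the probability measures on $G$ supported on at most $d+1$ points, with $\|p(sx)-sp(x)\|_1<\varepsilon$ for all $s\in E$ and $x\in X$.
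\end{defi}

For a continuous function $\psi\colon X\to[0,1]$ and an integer $M\ge1$, put
\[
\psi^{(M)}(x)=\max\{(1-j/M)\,\psi(gx):0\le j\le M,\ g\in E^j\}.
\]
This function is continuous, lies between $\psi$ and $1$, and vanishes outside $E^M\{\psi>0\}$. It satisfies
\begin{equation}\label{eq:slow}
|\psi^{(M)}(sx)-\psi^{(M)}(x)|\le1/M,\qquad s\in E,\ x\in X.
\end{equation}

\subsection{Free actions on finite-dimensional spaces}

We use two theorems about such actions. The second extends work of Lindenstrauss \cite{Lin} on $\Z$-actions.

\begin{thm}[{Pilgrim \cite[Section~3]{Pilgrim}}]\label{thm:pilgrim}
If the action is free and $\dim(X)<\infty$, then $\dad(X,G)$ is either $\asdim(G)$ or infinite. For $G=\Z^n$ it equals $n$.
\end{thm}

\begin{thm}[{Szab\'o \cite[Theorem~3.8]{Szabo}}]\label{thm:szabo}
If the action is free and $\dim(X)<\infty$, then $X$ has a base of open sets $O$ such that every orbit meets $\partial O$ in at most $\dim(X)$ points.
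\end{thm}

We also use the following form of general position; see \cite[Chapter~1]{Engelking} for its ingredients. Let $P_1,\dots,P_r$ be closed subsets of $X$ with $\dim(P_s)\le k_s$, where $k_s\ge0$. Then every compact subset of $X$ has arbitrarily small open neighborhoods $U$ with
\begin{equation}\label{eq:gp}
\dim(\partial U\cap P_s)\le k_s-1,\qquad s=1,\dots,r.
\end{equation}
Indeed, each $P_s$ is the union of a set of dimension at most $k_s-1$ and an $F_\sigma$ set of dimension at most zero. The union of these $F_\sigma$ sets has dimension at most zero, so $\partial U$ can be chosen to miss it.

\section{Upper bounds independent of the dimension of the space}\label{sec:upper}

In this section we prove an additive form of \eqref{eq:kerr} and apply it to a low-dimensional model of the given action.

\subsection{An additive estimate}

The next proof combines general position with the Kolmogorov--Ostrand device of covers in which each point is covered many times. That device is used for product formulas in \cite{BDLM,Bonicke}.

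\begin{prop}\label{prop:additive}
If $G$ acts freely on a compact metrizable space $Y$, then $\tow(Y,G)\le\dad(Y,G)+\dim(Y)$.
\end{prop}

\begin{proof}
Assume that $n=\dad(Y,G)$ and $k=\dim(Y)$ are finite. Put $m=n+k+1$ and fix $E$.

\smallskip\noindent\emph{Step 1.} We find open $E$-bounded sets $O_j$ and compact sets $K_j\subseteq O_j$, $1\le j\le m$, such that each $y\in Y$ satisfies $Ey\subseteq K_j$ for at least $k+1$ indices $j$.

Let $\Delta\subseteq\R^n$ be an $n$-simplex, and use the supremum norm. Choose $\ell>0$ so small that, for every cube of side $\ell$, some barycentric coordinate is positive on the whole intersection of the cube with $\Delta$. Let $H_j$ be the set of points of $\R^n$ having a coordinate in $\ell(\Z+j/m)$, and put $\eta=\ell/(5m)$. Each point of $\R^n$ is within $2\eta$ of at most $n$ of the sets $H_j$.

Cover $Y$ by open $E^{2M+1}$-bounded sets $\Omega_0,\dots,\Omega_n$. Then each $E^M\Omega_i$ is $E$-bounded. Choose continuous functions $\psi_i\colon Y\to[0,1]$ that vanish outside $\Omega_i$ and satisfy $\max_i\psi_i=1$. Dividing the functions $\psi_i^{(M)}$ by their sum gives a map $p\colon Y\to\Delta$. By \eqref{eq:slow}, we have $|p(sy)-p(y)|\le\eta$ for all $s\in E$, provided that $M$ was taken large enough in terms of $\Delta$ and $\eta$. Set
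\[
K_j=\{y:d(p(y),H_j)\ge\eta\},\qquad O_j=\{y:d(p(y),H_j)>\eta/2\}.
\]
Along an $E$-chain in $O_j$, the values of $p$ stay in one cube of $\R^n\setminus H_j$. The chain therefore stays in one set $E^M\Omega_i$, so $O_j$ is $E$-bounded. Also $Ey\subseteq K_j$ whenever $d(p(y),H_j)>2\eta$, and this holds for at least $m-n=k+1$ indices.

\smallskip\noindent\emph{Step 2.} Let $F\supseteq E$ be a finite symmetric set containing every $O_j[y]$. By freeness, $Y$ is covered by compact sets $A_1,\dots,A_l$ with open neighborhoods $A_i'$ such that $gA_i'\cap A_i'=\emptyset$ for $g\in F\setminus\{e\}$. For $j=1,\dots,m$ in turn, we choose open sets $U_j$ and $W_{j,i}$ with $K_j\subseteq U_j\subseteq O_j$ and $A_i\subseteq W_{j,i}\subseteq A_i'$, and put
\[
\Sigma_j=\partial U_j\cup\bigcup_i\partial W_{j,i},\qquad D_j=F^3\Sigma_j.
\]
We arrange that the points lying in at least $s$ of $D_1,\dots,D_j$ form a set of dimension at most $k-s$, for $0\le s\le k+1$. Suppose that this holds for $j-1$, and call these closed sets $P_s$. By \eqref{eq:gp}, we can ensure $\dim(\Sigma_j\cap F^3P_s)\le k-s-1$ for $0\le s\le k$. Then $P_{s+1}\cup(P_s\cap D_j)$ has dimension at most $k-s-1$, as required. In the end, no point lies in more than $k$ of the sets $D_j$.

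\smallskip\noindent\emph{Step 3.} Fix $j$. The finite sets $U_j[y]y$ partition $U_j$. Label a point by the least $i$ for which it lies in $W_{j,i}$. Distinct points of one class have distinct labels, and we call the point with the least label the \emph{root} of its class. For $S\subseteq F$, put
\[
V_{j,S}=\{y\in U_j\setminus F^2\Sigma_j:\ y\text{ is a root and }U_j[y]=S\}.
\]
The two conditions depend only on which of the points $gy$, $g\in F^2$, lie in $U_j$ and in the sets $W_{j,i}$. Hence $V_{j,S}$ is open. Since each class has one root and the action is free, the towers $(V_{j,S},S)$, $S\subseteq F$, form a castle.

Given $x\in Y$, there is a $j$ with $Ex\subseteq K_j$ and $x\notin D_j$. Write $x=ty$, where $y$ is the root of the class of $x$ and $t\in S=U_j[y]$. Then $y\in V_{j,S}$ and $Et\subseteq S$. Thus the $m$ castles form an $E$-Lebesgue family.
\end{proof}

\subsection{Approximate factors}

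Towers can be pulled back along maps that are only approximately continuous and approximately equivariant.

\begin{lemma}\label{lem:factor}
Let $Y$ be a compact metric $G$-space. Suppose that for every $E$ and $\delta>0$ there is a map $\pi\colon X\to Y$ such that
\begin{enumerate}[label=(\roman*)]
\item $d(\pi(sx),s\pi(x))<\delta$ for all $s\in E$ and $x\in X$;
\item every point of $X$ has a neighborhood whose image has diameter less than $\delta$.
\end{enumerate}
Then $\tow(X,G)\le\tow(Y,G)$.
\end{lemma}

\begin{proof}
Take a finite colored $E$-Lebesgue family $\{(V_i,S_i)\}$ in $Y$, with compact sets $K_i$ as in \eqref{eq:shrink}. Write $N_\delta$ for open $\delta$-neighborhoods. Choose $\delta$ so small that, within each color, the sets $N_\delta(sN_{2\delta}(K_i))$ with $s\in S_i$ are pairwise disjoint. Choose $\pi$ for this $\delta$ and for a symmetric set containing every $S_i$. Let $V_i'$ be the interior of $\pi^{-1}(N_{2\delta}(K_i))$.

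By (i), $\pi(sV_i')\subseteq N_\delta(sN_{2\delta}(K_i))$ for $s\in S_i$. So the towers $(V_i',S_i)$ of each color form a castle. If $\pi(x)\in sK_i$ with $Es\subseteq S_i$, then $\pi(s^{-1}x)\in N_\delta(K_i)$ by (i), and hence $s^{-1}x\in V_i'$ by (ii). The new family is therefore $E$-Lebesgue.
\end{proof}

\begin{lemma}\label{lem:position}
Suppose that $G$ acts freely on $X$. Let $K\subseteq X$ be compact and $E$-bounded, and let $P$ be a contractible $G$-space. Then there is a continuous map $u\colon K\to P$ such that $u(sx)=su(x)$ whenever $s\in E$ and $x,sx\in K$.
\end{lemma}

\begin{proof}
Let $x_0\in K$ and $S=K[x_0]$. For $g\in ES\setminus S$ we have $gx_0\notin K$. So $x_0$ has an open neighborhood $W$ such that $(W,S)$ is a tower and $gW\cap K=\emptyset$ for all these $g$. Choose a continuous function $h\ge0$ with compact support in $W$ and $h(x_0)=1$. For $g\in S$ and $y\in W$, put $\tilde h(gy)=h(y)$ and $\gamma(gy)=g$, and extend $\tilde h$ by zero.

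Suppose that $s\in E$ and $x,sx\in K$. By the choice of $W$, either both points lie in $SW$ or neither does. In the first case $\gamma(sx)=s\gamma(x)$, and in both cases $\tilde h(sx)=\tilde h(x)$.

Choose finitely many such pairs $(\tilde h_i,\gamma_i)$ with $\sum_i\tilde h_i>0$ on $K$. The elements $\gamma_i(x)$, with weights proportional to $\tilde h_i(x)$, define a continuous map from $K$ to a finite subcomplex of the join $G*\dots*G$. This map has the required equivariance. The join is a free $G$-complex, so it maps equivariantly to the contractible space $P$.
\end{proof}

Recall that the join $C*Z$ of two compact metrizable $G$-spaces is obtained from $C\times Z\times[0,1]$ by forgetting the $Z$-coordinate at $t=0$ and the $C$-coordinate at $t=1$. By the product and countable sum theorems, its dimension is at most $\dim(C)+\dim(Z)+1$. The invariant open sets $\{t<1\}$ and $\{t>0\}$ map equivariantly to $C$ and to $Z$. Hence, if both actions are free and have finite dynamic asymptotic dimension, the same is true of $C*Z$.

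\begin{thm}\label{thm:upper}
Suppose that $G$ acts freely on $X$, with $\dim(X)<\infty$ and $\dad(X,G)<\infty$. Then $\tow(X,G)\le\asdim(G)+\gd(G)+1$. For $G=\Z^n$ the condition on $\dad(X,G)$ is automatic, and $\tow(X,\Z^n)\le n+2$.
\end{thm}

\begin{proof}
\textbf{The coding.} Let $(O_i)_{i\in\mathbb N}$ be a countable base as in Theorem~\ref{thm:szabo}. Define
\[
\sigma\colon X\to\{0,1\}^{\mathbb N\times G},\qquad\sigma(x)(i,g)=\mathbf 1_{O_i}(gx).
\]
This map is equivariant for the shift $(hc)(i,g)=c(i,gh)$. Let $C$ be the closure of its image. If $(c,x)$ lies in the closure of $\{(\sigma(y),y):y\in X\}$, then $c(i,e)=1$ when $x\in O_i$, and $c(i,e)=0$ when $x\notin\overline{O_i}$. So $c$ determines $x$, and this closure is the graph of a continuous equivariant map $C\to X$. Thus $C$ is a free zero-dimensional $G$-space of finite dynamic asymptotic dimension.

\smallskip\noindent\textbf{The model.} We choose a free compact metrizable $G$-space $Z$ of finite dynamic asymptotic dimension, a contractible $G$-space $P$, and a continuous equivariant map $\kappa\colon P\to Z$.

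For the first assertion, assume that $k=\gd(G)$ is finite. Let $P$ be a contractible free $G$-complex of dimension $k$, and let $Z$ be the join of $k+1$ copies of $C$. Then $\dim(Z)\le k$. The join of $k+1$ copies of $G$ is $(k-1)$-connected, so it receives an equivariant map from $P$. Composing with the map of joins induced by an orbit map $G\to C$ gives $\kappa$.

For the second assertion, choose $\alpha\in\R^n$ with $1,\alpha_1,\dots,\alpha_n$ rationally independent. Let $P=\R^n$ and $Z=\T$, let $g\in\Z^n$ rotate $\T$ by $\langle\alpha,g\rangle$, and put $\kappa(v)=\langle\alpha,v\rangle\bmod1$.

In both cases put $Y=C*Z$. By Theorem~\ref{thm:pilgrim} and Proposition~\ref{prop:additive},
\[
\tow(Y,G)\le\asdim(G)+\dim(Z)+1.
\]
It remains to verify the hypothesis of Lemma~\ref{lem:factor}.

\smallskip\noindent\textbf{The approximate factor map.} Fix $E$ and $\delta$. By uniform continuity, there are an integer $M$ and a finite set $J\subseteq\mathbb N\times G$ with the following property. A point $[c,z,t]\in Y$ moves by less than $\delta/3$ if $t$ changes by at most $1/M$, or if $c$ changes only outside $J$. Put
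\[
D=\bigcup_{(i,g)\in J}g^{-1}\partial O_i.
\]
The coordinates of $\sigma$ indexed by $J$ are locally constant on $X\setminus D$. There is an $N\ge1$ such that each orbit meets $D$ at most $N$ times. Put $R=N(2M+3)$. By compactness, $D$ has a compact neighborhood $D'$ such that, for every $x$, at most $N$ elements $h\in E^{R+M+1}$ satisfy $hx\in D'$.

We claim that $K=E^{M+1}D'$ is $E$-bounded. Let $|\cdot|$ denote word length with respect to $E$. Suppose that an $E$-chain in $K$ from $x$ reaches length $R$. Then it contains elements $g$ of each length $0,1,\dots,R$. For each of them there is an $h\in E^{M+1}g$ with $hx\in D'$, and $|h|$ differs from $|g|$ by at most $M+1$. There are at most $N$ such elements $h$, and they account for at most $N(2M+3)=R$ lengths. This contradiction proves the claim.

Let $u\colon K\to P$ be given by Lemma~\ref{lem:position}, and extend it arbitrarily to $X$. Choose a continuous function $\psi\colon X\to[0,1]$ that equals $1$ near $D$ and vanishes outside $D'$. Put $\theta=\psi^{(M)}$ and
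\[
\pi(x)=[\sigma(x),\kappa(u(x)),\theta(x)].
\]
Let $s\in E$. If $\theta(x)=\theta(sx)=0$, then $\pi(sx)=s\pi(x)$. Otherwise $x,sx\in K$, so $\pi(sx)$ and $s\pi(x)$ differ only in the last coordinate, and by at most $1/M$. This proves (i).

For fixed $c\in C$, the map $x\mapsto[c,\kappa(u(x)),\theta(x)]$ is continuous on $X$, because $\{\theta>0\}\subseteq K$ and $Z$ is compact. Near a point of $D$ we have $\theta=1$, so $\pi$ agrees with this map. Near a point $x_0\notin D$, the map $\pi$ is within $\delta/3$ of this map for $c=\sigma(x_0)$. This proves (ii).
\end{proof}

For minimal homeomorphisms, a single tower can replace the coding, and finite-dimensionality is not needed.

\begin{prop}\label{prop:minimal}
Let $T$ be a minimal homeomorphism of an infinite compact metrizable space $X$. Then $\tow(X,\Z)\le3$ and $\am(X,\Z)\le2$.
\end{prop}

\begin{proof}
Fix $E$. The rotation of $\T$ by an irrational number $\alpha$ has an $E$-Lebesgue family $\{(V_i,S_i)\}$ with three colors, by \cite[Corollary~3.9]{LW} or Proposition~\ref{prop:additive}. Choose $r\ge1$ such that $B_r$ contains $E$ and every $S_i$. Choose nonempty open sets $U,U'$ such that $\overline U\subseteq U'$ and $(U',B_{3r})$ is a tower. By minimality, $K=X\setminus U$ is $B_1$-bounded. Lemma~\ref{lem:position} gives $u\in C(K,\R)$ with $u(Tx)=u(x)+1$ whenever $x,Tx\in K$. Put
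\[
V_i'=\{x: T^jx\notin\overline U\text{ for }|j|\le r,\text{ and }\alpha u(x)\bmod 1\in V_i\}.
\]
The towers $(V_i',S_i)$ form three castles. If $T^jx\notin\overline U$ for all $|j|\le2r$, then $x$ lies in one of their $E$-interior levels. Every other point lies in an $E$-interior level of $(U',B_{3r})$. So four colors suffice.

For the second bound, take $r$ arbitrarily large. Let $\psi\colon X\to[0,1]$ be continuous, equal to $1$ on $\overline U$, and compactly supported in $U'$. Form $\theta=\psi^{(r)}$ with respect to $B_1$. On the tower $(U',B_{3r})$, let $k(x)$ be the index of the level containing $x$. For $t\in\R$, let $\beta_t$ be the probability measure on $\{\lfloor t\rfloor,\lfloor t\rfloor+1\}$ with mean $t$. Then
\[
p(x)=\theta(x)\,\delta_{k(x)}+(1-\theta(x))\,\beta_{u(x)}
\]
is continuous and is supported on at most three points. By \eqref{eq:slow}, it is equivariant under $T$ up to $2/r$.
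\end{proof}

\section{Lower bounds for free abelian groups}\label{sec:lower}

From now on $G=\Z^n$ with $n\ge1$, and the action is free.

\subsection{The cycles of a tower cover}\label{subsec:cycles}

Suppose that $\tow(X,\Z^n)\le d\le n+1$, and let $L\ge1$. Take a finite $B_L$-Lebesgue family $\{(V_i,S_i)\}_{i\in I}$ with $d+1$ colors and nonempty bases. We may assume the following.
\begin{enumerate}[label=(\alph*)]
\item $B_L\subseteq S_i$ for every $i$.
\item The levels of each tower have pairwise disjoint closures.
\item If $X$ is locally connected, then every $V_i$ is connected.
\end{enumerate}
For (a), discard the towers without $B_L$-interior levels and translate the shapes and bases of the others. For (b), take $K_i$ as in \eqref{eq:shrink} and replace $V_i$ by a nonempty open neighborhood of $K_i$ with closure in $V_i$. For (c), replace each base by the finitely many of its components that meet $K_i$, keeping the shape and the color.

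A \emph{tile} is a pair $a=(i,h)\in\mathcal A=I\times\Z^n$. Put
\[
h_a=h,\qquad S_a=h+S_i,\qquad V_a=\{x:hx\in V_i\}.
\]
Let $\mathcal N$ be the simplicial complex of finite nonempty sets $\sigma\subseteq\mathcal A$ for which both $\bigcap_{a\in\sigma}S_a$ and $V_\sigma=\bigcap_{a\in\sigma}V_a$ are nonempty. It is locally finite. The tiles $a$ with $g\in S_a$ and $x\in V_a$ correspond bijectively to the levels containing $gx$. Therefore
\[
\dim\mathcal N\le d\le n+1.
\]
Orient the simplices of $\mathcal N$. Below, $\sigma$ denotes an $n$-simplex, $\tau$ an $(n+1)$-simplex, and $[\tau:\sigma]$ their incidence number. Chains have real coefficients and may have infinite support.

\begin{prop}\label{prop:cycles}
There are functions $z_\sigma\in C(X,\R)$ and $f_\tau\in C(X,\T)$ such that
\begin{enumerate}[label=(\roman*)]
\item $z_\sigma$ vanishes outside $V_\sigma$, and $f_\tau$ vanishes outside $V_\tau$;
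\item $z_\sigma$ is a lift of $\sum_\tau[\tau:\sigma]f_\tau$;
\item for every $x\in X$, the chain $\sum_\sigma z_\sigma(x)\sigma$ is not a boundary in $\mathcal N$.
\end{enumerate}
\end{prop}

\begin{proof}
Identify finite oriented $k$-chains of the full simplex on $\mathcal A$ with $\Lambda^{k+1}\R[\mathcal A]$. Suppose that each vertex of a simplicial complex is assigned a vector in $\R[\mathcal A]$ whose coefficients sum to $1$. Taking wedge products then defines a chain map.

Call a family $q=(q_g)_{g\in\Z^n}$ of such vectors \emph{admissible at $x$} if $q_g$ involves only tiles $a$ with $x\in V_a$ and $g+B_1\subseteq S_a$. Call it \emph{integral} if each $q_g$ is a single tile. For each $g$, the finitely many sets $V_a$ with $g+B_1\subseteq S_a$ cover $X$. So integral admissible families exist at every point. Partitions of unity also give a family $p(x)$, admissible at $x$, that depends continuously on $x$.

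Give $\R^n$ its standard triangulation with vertex set $\Z^n$, in which each simplex lies in a unit cube. Order the vertices lexicographically, and write the fundamental cycle as $[\R^n]=\sum\pm[g_0,\dots,g_n]$. For $q,q'$ admissible at $x$, put
\begin{align*}
z(q)&=\sum\pm\,q_{g_0}\wedge\dots\wedge q_{g_n},\\
w(q,q')&=\sum\pm\sum_{j=0}^n(-1)^j\,q_{g_0}\wedge\dots\wedge q_{g_j}\wedge q'_{g_j}\wedge\dots\wedge q'_{g_n}.
\end{align*}
Every tile $a$ occurring in the term for $[g_0,\dots,g_n]$ satisfies $g_0\in S_a$ and $x\in V_a$. Hence these are chains in $\mathcal N$ that involve only simplices $\rho$ with $x\in V_\rho$. Each coefficient depends on only a fixed finite set of indices $g$.

The chain $w(q,q')$ is the image of the standard triangulation of $\Delta^1\times[\R^n]$, so
\begin{equation}\label{eq:prism}
\partial w(q,q')=z(q')-z(q).
\end{equation}
In the same way, three families admissible at $x$ map $\Delta^2\times[\R^n]$ to an $(n+2)$-chain in $\mathcal N$. That chain is zero because $\dim\mathcal N\le n+1$. Taking its boundary gives
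\begin{equation}\label{eq:cocycle}
w(q,q'')=w(q,q')+w(q',q'').
\end{equation}

Choose an integral family $q$ admissible at $x$, and define
\[
z_\sigma(x)=z(p(x))_\sigma,\qquad f_\tau(x)=w(q,p(x))_\tau\bmod1.
\]
By \eqref{eq:cocycle}, $f_\tau(x)$ does not depend on $q$. The finitely many tiles $q_g$ relevant to $\tau$ remain admissible near $x$, so $f_\tau$ is continuous. Property (i) is now clear. Property (ii) follows from \eqref{eq:prism}, since $z(q)$ has integer coefficients.

For (iii), let $\omega$ be a compactly supported $n$-form on $\R^n$ with integral $1$. Let $c(a_0,\dots,a_n)$ be its integral over the affine simplex $[h_{a_0},\dots,h_{a_n}]$. By Stokes' theorem, $c$ is a cocycle. It has finite support on $\mathcal N$, so it vanishes on all boundaries. For integral $q$, the map $g\mapsto h_{q_g}$ is at bounded distance from the identity of $\Z^n$. The affine prism between these two maps is a locally finite chain, and Stokes' theorem gives $c(z(q))=\int_{\R^n}\omega=1$. By \eqref{eq:prism}, $c(z(p(x)))=1$ as well.
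\end{proof}

\subsection{Outer components of tower levels}

Let $X$ be a Peano continuum, and fix an invariant probability measure $\nu$. We use the following classical fact \cite[\S46, III]{Kuratowski}:
\begin{equation}\label{eq:kur}
\text{if $V$ is connected and $D$ is a component of $X\setminus V$, then $X\setminus D$ is connected.}
\end{equation}
Call a nonempty connected open set $V$ \emph{$L$-narrow} if the sets $g\overline V$, $g\in B_L$, are pairwise disjoint. By (a)--(c), every $V_a$ is $L$-narrow.

The next lemma adapts the usual construction of the centroid of a weighted tree.

\begin{lemma}\label{lem:outer}
One can choose a component $C_V$ of $X\setminus V$ for every $1$-narrow set $V$ so that any two of the sets $C_V$ intersect. If $\nu$ has full support, then $C_V$ can be taken to be the unique component with $\nu(C_V)>1/2$.
\end{lemma}

\begin{proof}
We claim that $X\setminus V$ has either a component of measure greater than $1/2$ or two components of measure $1/2$. Let $g$ be $e_1$ or $2e_1$, and let $D$ be the component of $X\setminus V$ containing $gV$. By \eqref{eq:kur}, the set $X\setminus D$ is connected. It misses $gV$, so it lies in $gD'$ for some component $D'$ of $X\setminus V$. Thus $\nu(D)+\nu(D')\ge1$.

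If the claim fails, then $D=D'$ is the only component of measure $1/2$, and $gD=X\setminus D$ up to a null set. This cannot hold for both $g=e_1$ and $g=2e_1$, which proves the claim.

If some component has measure greater than $1/2$, take it as $C_V$. This is always the case when $\nu(V)>0$. For the remaining sets $V$, fix one character of $L^\infty(X,\nu)$. Of the two components of measure $1/2$, take the one whose indicator function is sent to $1$. Two disjoint chosen components would both be of this second kind, contradicting the multiplicativity of the character.
\end{proof}

We call $C_V$ the \emph{outer component} of $V$, and write $C_a=C_{V_a}$.

\begin{lemma}\label{lem:nonzero}
If $X$ is a Peano continuum, then $[f_\tau]\ne0$ for some $(n+1)$-simplex $\tau$.
\end{lemma}

\begin{proof}
Suppose not. The set $\bigcup_{a\in\tau}C_a$ is connected by Lemma~\ref{lem:outer}, and $f_\tau$ vanishes on it. So $f_\tau$ has a lift $w_\tau$ that vanishes on $C_a$ for every $a\in\tau$. By Proposition~\ref{prop:cycles}(ii), the continuous function
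\[
z_\sigma-\sum_\tau[\tau:\sigma]w_\tau
\]
is integer-valued. It vanishes on $C_a$ for any $a\in\sigma$, so it is zero. This contradicts Proposition~\ref{prop:cycles}(iii).
\end{proof}

\begin{thm}\label{thm:lower}
Let $\Z^n$ act freely on a nonempty compact metrizable space $X$. Then $\tow(X,\Z^n)\ge n$, with equality if and only if $\Z^n$ acts freely on the set of components of $X$. If $X$ is a Peano continuum with $H^1(X)=0$, then $\tow(X,\Z^n)\ge n+2$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:cycles}(iii), for each $x$ there is an $n$-simplex $\sigma$ with $z_\sigma(x)\ne0$. Hence $d\ge n$.

Suppose that $d=n$. Then $\mathcal N$ has no $(n+1)$-simplices, so $z_\sigma$ is integer-valued. The clopen set $\{z_\sigma\ne0\}$ contains the component of $x$ and lies in some $V_a$. Therefore no nonzero element of $B_L$ fixes this component. Since $x$ and $L$ are arbitrary, the action on components is free.

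Conversely, if that action is free, then the space of components is a free zero-dimensional compact metrizable factor. Theorem~\ref{thm:pilgrim}, Proposition~\ref{prop:additive} and Lemma~\ref{lem:factor} give $\tow(X,\Z^n)\le n$.

The last assertion follows from Lemma~\ref{lem:nonzero}.
\end{proof}

\section{Tower dimension and rotation numbers}\label{sec:exact}

In this section, $X$ is a Peano continuum such that $H^1(X)$ has finite rank $b$, and $\Z^n$ acts freely and minimally. We fix an invariant probability measure $\nu$, which has full support by minimality. We take $L\ge3b+1$ and put $Q=2\cdot(3b+1)!$.

If $h\in\Z^n$ fixes the class of $f\in C(X,\T)$, put
\[
\chi_f(h)=\int u\,d\nu\bmod1,\qquad\text{where $u$ is a lift of }f\circ h-f.
\]
This is additive in $h$ and in $f$, and $\chi_{f\circ g}=\chi_f$ for all $g\in\Z^n$. As $[f]$ ranges over the $\Z^n$-invariant classes, the characters $\chi_f$ form a subgroup $\Rot_\nu$ of $\operatorname{Hom}(\Z^n,\T)=\T^n$.

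\subsection{Cohomology classes carried by tower levels}

For an $L$-narrow set $V$, define its \emph{hull} $\widehat V=X\setminus C_V$, and let $K_V$ be the closure of $\widehat V$. The hull is open, and it is connected by \eqref{eq:kur}. Its boundary $\partial\widehat V=K_V\cap C_V$ is nonempty, and it lies in $\overline V$ by local connectedness. Since $\nu$ is invariant, $\widehat{gV}=g\widehat V$.

\begin{lemma}\label{lem:hull}
Let $V$ be $L$-narrow. Then
\begin{enumerate}[label=(\roman*)]
\item the sets $gK_V$, $g\in B_L$, are pairwise disjoint;
\item if $f\in C(X,\T)$ vanishes on $C_V$, then $f|_{K_V}$ has a lift;
\item $\partial\widehat V$ has at most two components.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $C=C_V$ and $K=K_V$.

(i) Let $h$ be a nonzero difference of two elements of $B_L$, and let $D$ be the component of $X\setminus V$ containing $hV$. Suppose that $D\ne C$. The connected set $X\setminus D$ misses $hV$ and has measure greater than $1/2$, so it lies in $hC$. Then $h\widehat V\subseteq D\subseteq\widehat V\setminus V$, which is impossible because $\nu(V)>0$.

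Thus $hV\subseteq C$, and likewise $V\subseteq hC$. The connected set $\widehat V$ contains $V$ and misses $hV$, so $\widehat V\subseteq hC$. The open sets $\widehat V$ and $h\widehat V$ are therefore disjoint. Their boundaries are also disjoint, since they lie in $\overline V$ and $h\overline V$.

(ii) Since $|B_L|>b$, there is a nontrivial relation $\sum_{g\in B_L}m_g[f\circ g]=0$. Choose $g$ with $m_g\ne0$ and restrict the relation to $(-g)K$. By (i), all the other functions vanish there. So $[f|_K]$ is a torsion class, and hence it is zero.

(iii) Suppose that $\partial\widehat V$ is partitioned into nonempty closed sets $P_1,\dots,P_r$. Let $J\subseteq B_L$ have $N=3b+2$ elements, and put $Z=X\setminus\bigcup_{g\in J}g\widehat V$. We call the $Nr$ sets $gP_j\subseteq Z$ the \emph{sides}. Consider the Boolean algebra of clopen subsets of $Z$ that contain or miss each side. A member that contains no side is a proper clopen subset of $X$, so it is empty. The algebra is therefore finite. Let $\mathcal Y$ be its set of atoms.

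Each atom contains sides from at least two different translates $gK$. Indeed, an atom whose sides all lie in $gK$ would be a nonempty proper clopen subset of the connected set
\[
gC=Z\cup\bigcup_{g'\in J\setminus\{g\}}g'K.
\]
In particular, $|\mathcal Y|\le Nr/2$.

Given an integer $m_{g,j}$ for each side, extend these values to continuous real functions $v_g$ on the sets $gK$. Reduce modulo $1$ and extend by zero to $X$. The class of the resulting map does not depend on the extensions, so we obtain a homomorphism $\Psi\colon\Z^{Nr}\to H^1(X)$.

Suppose that this map has a lift $u$. Since $gK$ is connected, $u-v_g$ is a constant integer $k_g$ on it. So $u|_Z$ is integer-valued and constant on each side, and hence constant on each atom. Thus $m_{g,j}=u(Y)-k_g$, where $Y$ is the atom containing $gP_j$. The kernel of $\Psi$ therefore has rank at most $|\mathcal Y|+N$, and
\begin{equation}\label{eq:count}
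Nr\le b+|\mathcal Y|+N.
\end{equation}
If $\partial\widehat V$ had three or more components, we could take $r=3$. Then \eqref{eq:count} would give $N\le2b$, which is false.
\end{proof}

Call $V$ \emph{essential} if $\partial\widehat V$ has two components $\partial_0$ and $\partial_1$. In that case choose a continuous function $v\colon K_V\to[0,1]$ equal to $j$ on $\partial_j$. Define $\varphi_V\in C(X,\T)$ to be $v\bmod1$ on $K_V$ and $0$ on $C_V$. Then $[\varphi_V]\ne0$, because a lift would be constant on $C_V$ and would differ from $v$ by a constant on $K_V$.

Now let $f\in C(X,\T)$ vanish on $C_V$, and let $v'$ be a lift of $f|_{K_V}$. It is a constant integer on each component of $\partial\widehat V$. A lift on $K_V$ that vanishes on $\partial\widehat V$ extends by zero to $X$. Consequently,
\begin{equation}\label{eq:class}
[f]=
\begin{cases}
\bigl(v'(\partial_1)-v'(\partial_0)\bigr)[\varphi_V],&\text{if $V$ is essential},\\
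0,&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem:essential}
Let $V$ be an essential $L$-narrow set, and put $\varphi=\varphi_V$. Then
\begin{enumerate}[label=(\roman*)]
\item $[\varphi]$ is fixed by $Q\Z^n$;
\item $\chi_\varphi(h)\ne0$ for every nonzero $h\in B_L\cap Q\Z^n$;
\item if $V'$ is an essential $L$-narrow set disjoint from $V$, then $\widehat V\cap\widehat{V'}=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $C=C_V$ and $K=K_V$.

(i) Apply the proof of Lemma~\ref{lem:hull}(iii) with $r=2$ and $J=\{0,1,\dots,3b+1\}e_i$. If every atom contained at least three sides, \eqref{eq:count} would give $N\le3b$. So some atom $Y$ contains exactly two sides, and they belong to distinct translates $gK$ and $g'K$.

Define a continuous real function as follows. It is $1$ on $Y$ and $0$ on $Z\setminus Y$. On each of $gK$ and $g'K$ it is the appropriate translate of $v$ or $1-v$, and on the other translates it is $0$. This function is a lift of $\pm\varphi\circ(-g)\pm\varphi\circ(-g')$. Hence $ke_i$ sends $[\varphi]$ to $\pm[\varphi]$ for some $1\le k\le3b+1$, and so $Qe_i$ fixes $[\varphi]$.

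(ii) Since $\varphi\circ h$ vanishes on $K$, there is a lift $u$ of $\varphi-\varphi\circ h$ with $u=v$ on $K$. On $(-h)K$ we have $u=j-v\circ h$ for some integer $j$. Outside these two sets, $u$ is integer-valued.

On the connected set $C$, the function $u$ takes the values $0$ and $1$, and hence also $1/2$. This value must be taken on $(-h)K$, so $j=1$. Thus $u(X)$ is an interval that contains $[0,1]$ and whose noninteger points lie in $(0,1)$. So $u(X)=[0,1]$. Since $\nu$ has full support, $0<\int u\,d\nu<1$.

(iii) Let $D$ be the component of $X\setminus V$ containing $V'$. Suppose that $D\ne C$. As in Lemma~\ref{lem:hull}(i), we get $X\setminus D\subseteq C_{V'}$. So $\varphi_{V'}$ vanishes on $C\cup\overline V$. Its lift on $K$ is constant on the connected set $\overline V\supseteq\partial\widehat V$. By \eqref{eq:class}, $[\varphi_{V'}]=0$, a contradiction.

Thus $V'\subseteq C$, and symmetrically $V\subseteq C_{V'}$. The connected set $\widehat V$ contains $V$ and misses $V'$, so it lies in $C_{V'}$.
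\end{proof}

\subsection{The exact value of the tower dimension}

We first show how rotation numbers give the smaller of the two possible values.

\begin{lemma}\label{lem:eigen}
Let $1,\alpha_1,\dots,\alpha_n$ be rationally independent. Suppose that for every $\delta>0$ there are $f\in C(X,\T)$ and lifts $u_i$ of $f\circ e_i-f$ such that $|\int u_i\,d\mu-\alpha_i|<\delta$ for all $i$ and all invariant probability measures $\mu$. Then $\tow(X,\Z^n)\le n+1$.
\end{lemma}

\begin{proof}
The function $u_i\circ e_j+u_j-u_j\circ e_i-u_i$ is a constant integer with integral zero, so it vanishes. Hence the $u_i$ extend to a cocycle $(u_g)_{g\in\Z^n}$, with $u_{g+h}=u_g\circ h+u_h$. Put $w=|B_R|^{-1}\sum_{g\in B_R}u_g$ and $\pi=f+w\bmod1$. Then $\pi\circ e_i-\pi$ has the lift
\[
u_i+w\circ e_i-w=\frac1{|B_R|}\sum_{g\in B_R}u_i\circ g.
\]
For large $R$, this function is everywhere within $\delta$ of $\alpha_i$. Otherwise, a limit of orbit averages would be an invariant measure violating the hypothesis. So Lemma~\ref{lem:factor} applies, with $Y=\T$ and $e_i$ acting as the rotation by $\alpha_i$. This action has tower dimension at most $n+1$ by Theorem~\ref{thm:pilgrim} and Proposition~\ref{prop:additive}.
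\end{proof}

\begin{thm}\label{thm:Zn}
Let $\Z^n$ act freely, minimally and uniquely ergodically on a finite-dimensional Peano continuum $X$ such that $H^1(X)$ has finite rank. Then $\tow(X,\Z^n)=n+1$ if $\Rot_\nu$ is dense in $\T^n$, and $\tow(X,\Z^n)=n+2$ otherwise.
\end{thm}

\begin{proof}
By Theorems~\ref{thm:upper} and~\ref{thm:lower}, the value is $n+1$ or $n+2$. If $\Rot_\nu$ is dense, it is $n+1$ by Lemma~\ref{lem:eigen}.

Conversely, suppose that it is $n+1$, and let $g\in\Z^n$ be nonzero. Take $L$ so large that $Q^{n+1}g\in B_L$. By Lemma~\ref{lem:nonzero} and \eqref{eq:class}, there is an essential $L$-narrow set $V$. Put $\varphi=\varphi_V$ and
\[
f=\sum_{k\in\{0,\dots,Q-1\}^n}\varphi\circ k.
\]
By Lemma~\ref{lem:essential}, the class $[f]$ is $\Z^n$-invariant, and
\[
Q\chi_f(g)=\chi_f(Qg)=Q^n\chi_\varphi(Qg)=\chi_\varphi(Q^{n+1}g)\ne0.
\]
Thus $\Rot_\nu$ has trivial annihilator in $\Z^n$, so it is dense.
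\end{proof}

For $n=1$ we can dispense with unique ergodicity. This requires all the essential levels of the tower cover together.

\begin{thm}\label{thm:Z}
Let $T$ be a minimal homeomorphism of an infinite Peano continuum $X$ such that $H^1(X)$ has finite rank. Then $\tow(X,\Z)=2$ if the uniform closure of $\mathcal R(X,T)$ contains the constant functions, and $\tow(X,\Z)=3$ otherwise.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:minimal} and Theorem~\ref{thm:lower}, the value is $2$ or $3$. If the closure of $\mathcal R=\mathcal R(X,T)$ contains the constants, it is $2$ by Lemma~\ref{lem:eigen}.

Suppose now that $\tow(X,\Z)=2$. For $u\in C(X,\R)$, write $\hat u(\mu)=\int u\,d\mu$. If $u$ lifts $f\circ T-f$, then $\hat u$ is determined by $[f]$ up to an integer constant. So $\mathcal R$ spans a finite-dimensional space. The identity component $\mathcal W$ of $\overline{\mathcal R}$ is therefore a linear subspace that is open in $\overline{\mathcal R}$. Choose $L\ge3b+1$ so large that
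\begin{equation}\label{eq:small}
\text{every element of $\mathcal R$ of norm at most $12/(2L+1)$ lies in $\mathcal W$.}
\end{equation}
It suffices to show that $\mathcal W$ contains a nonzero constant.

Take a tower family with three colors as in Section~\ref{subsec:cycles}. By Lemma~\ref{lem:essential}(iii), the hulls of the essential levels of one color are pairwise disjoint. Each tower has at least $2L+1$ levels, so
\begin{equation}\label{eq:measure}
\sum_{i:\,V_i\text{ essential}}\mu(\widehat{V_i})\le\frac3{2L+1},\qquad\mu\in M_T(X).
\end{equation}

\smallskip\noindent\textbf{The graph of essential tiles.}
For a tile $a=(i,h)$ with $V_i$ essential, put $\varphi_a=\varphi_{V_i}\circ T^h$. An \emph{oriented tile} is a pair $\alpha=(a,\pm)$ with $a$ of this kind. We put $\varphi_\alpha=\pm\varphi_a$, and write $V_\alpha$, $C_\alpha$, $K_\alpha$ for $V_a$, $C_a$, $K_{V_a}$. Reversing the sign amounts to interchanging $\partial_0$ and $\partial_1$. So $\varphi_\alpha$ has a lift $v_\alpha\colon K_\alpha\to[0,1]$ that takes both values $0$ and $1$ on $\partial\widehat{V_\alpha}$.

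A \emph{wall in $V$} is a map $f\in C(X,\T)$ such that $[f]\ne0$ and $\{f\ne0\}$ is a connected subset of $V$. Let $f$ be a wall in $V_a$. The noninteger values of a lift of $f$ on $K_{V_a}$ lie in a single interval $(j,j+1)$. Since $K_{V_a}$ is connected, some lift $v'$ takes values in $[0,1]$. By \eqref{eq:class}, $V_a$ is essential, and $[f]=[\varphi_\alpha]$ for one of the orientations $\alpha$ of $a$. Moreover $v'=v_\alpha$ on $\partial\widehat{V_\alpha}$. Extending $v_\alpha-v'$ by zero gives a lift of $\varphi_\alpha-f$ that vanishes on $C_\alpha$ and has absolute value at most $1$.

Let $\Gamma$ be the graph on the oriented tiles in which $\alpha$ and $\beta$ are adjacent when there is a wall $f$ in $V_\alpha\cap V_\beta$ with $[f]=[\varphi_\alpha]=[\varphi_\beta]$. Subtracting the two lifts just constructed gives a lift $u_{\alpha\beta}$ of $\varphi_\alpha-\varphi_\beta$ with
\begin{equation}\label{eq:edge}
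|u_{\alpha\beta}|\le\mathbf 1_{\widehat{V_\alpha}}+\mathbf 1_{\widehat{V_\beta}}.
\end{equation}
It is the only lift that vanishes on the nonempty set $C_\alpha\cap C_\beta$. In particular, $u_{\beta\alpha}=-u_{\alpha\beta}$. The group $\Z$ acts on $\Gamma$ by translating $h$, and the edge weights $\hat u_{\alpha\beta}$ are invariant under this action.

\smallskip\noindent\textbf{A closed walk with nonzero sum.}
The sum of the functions $u_{\alpha\beta}$ along a closed walk is a lift of $0$, so it is a constant integer. We claim that this integer is nonzero for some closed walk.

Suppose not. Then there are functions $\lambda_\alpha\in C(X,\R)$ with $u_{\alpha\beta}=\lambda_\alpha-\lambda_\beta$ on every edge. Select one class from each pair $\pm\xi$ of nonzero classes in $H^1(X)$, and orient each essential tile so that its class is the selected one. Until the claim is proved, $\varphi_a$ and $\lambda_a$ refer to these orientations. We construct a real function $w_\tau$ for every $2$-simplex $\tau$.

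If $[f_\tau]=0$, put $k_\tau=0$. Let $w_\tau$ be the lift of $f_\tau$ that vanishes on $\bigcup_{a\in\tau}C_a$, and put $y_{\tau,a}=w_\tau$ for $a\in\tau$.

Suppose that $[f_\tau]\ne0$. The components $W$ of $\{f_\tau\ne0\}$ are open, and each $f_\tau\mathbf 1_W$ is continuous. Only finitely many of them meet $f_\tau^{-1}(1/2)$. Subtracting the corresponding functions from $f_\tau$ leaves a map that omits $1/2$ and hence has a lift. So some $f_\tau\mathbf 1_W$ is a wall in $V_\tau$. It follows that the tiles of $\tau$ are essential, have the same class, and are pairwise adjacent in $\Gamma$. By \eqref{eq:class}, there is an integer $k_\tau$ with $[f_\tau]=k_\tau[\varphi_a]$ for all $a\in\tau$. Let $y_{\tau,a}$ be the lift of $f_\tau-k_\tau\varphi_a$ that vanishes on $C_a$, and put
\[
w_\tau=y_{\tau,a}+k_\tau\lambda_a.
\]
This does not depend on $a\in\tau$. Indeed, $y_{\tau,a}-y_{\tau,a'}+k_\tau u_{aa'}$ is a lift of $0$ that vanishes on $C_a\cap C_{a'}$.

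Now let $\sigma$ be a $1$-simplex, and fix $a\in\sigma$. If $V_a$ is not essential, then $k_\tau=0$ for every $\tau\supseteq\sigma$. If $V_a$ is essential, then taking classes in Proposition~\ref{prop:cycles}(ii) gives $\sum_\tau[\tau:\sigma]k_\tau=0$. In both cases,
\[
\sum_{\tau\supseteq\sigma}[\tau:\sigma]w_\tau=\sum_{\tau\supseteq\sigma}[\tau:\sigma]y_{\tau,a}.
\]
The right-hand side is a lift of $\sum_\tau[\tau:\sigma]f_\tau$ that vanishes on $C_a$, so it equals $z_\sigma$. This contradicts Proposition~\ref{prop:cycles}(iii) and proves the claim.

\smallskip\noindent\textbf{Conclusion.}
Take a closed walk with sum $j\ne0$. Project it to the quotient graph $\Gamma/\Z$, whose vertices are the pairs $(i,\pm)$ and whose edges are the orbits of edges. Decompose the projection into closed walks without repeated vertices.

Each of these comes from a walk in $\Gamma$ that joins some $\alpha$ to its translate by some $h\in\Z$. The sum $u$ of the edge functions along that walk is a lift of $\varphi_\alpha-\varphi_\alpha\circ T^h$. This map has the form $f\circ T-f$, so $\hat u\in\mathcal R$. Each index $i$ accounts for at most two vertices of the closed walk, and hence for at most four ends of edges. By \eqref{eq:edge} and \eqref{eq:measure},
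\[
\|\hat u\|\le4\cdot\frac3{2L+1}.
\]
So $\hat u\in\mathcal W$ by \eqref{eq:small}. The constant $j$ is the sum of these elements, and therefore $j\in\mathcal W$.
\end{proof}

\subsection{Real rank and separation of the dimensions}

\begin{cor}\label{cor:rr}
Let $T$ be a minimal homeomorphism of a closed connected manifold $X$ of positive dimension, and put $A=C(X)\rtimes_T\Z$. Then $\tow(X,\Z)=2$ if every real constant function on the tracial state space of $A$ is a uniform limit of functions given by elements of $K_0(A)$, and $\tow(X,\Z)=3$ otherwise. If $T$ is uniquely ergodic, then $\tow(X,\Z)=2+\RR(A)$.
\end{cor}

\begin{proof}
The tracial states of $A$ are the states $\operatorname{tr}_\mu$ induced by the measures $\mu\in M_T(X)$. The Pimsner--Voiculescu boundary map, followed by the determinant, maps $K_0(A)$ onto the invariant classes in $H^1(X)$. Exel's theorem \cite[Chapters~V and~VI]{Exel} states the following, with a suitable choice of sign for the boundary map. If $\eta\in K_0(A)$ maps to $[f]$ and $u$ lifts $f\circ T-f$, then
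\[
\operatorname{tr}_\mu(\eta)\equiv\int u\,d\mu\pmod 1,\qquad\mu\in M_T(X).
\]
The difference of the two sides is continuous in $\mu$, so it is a constant integer. Hence the functions given by $K_0(A)$ form exactly the group $\mathcal R(X,T)$. The first assertion is now Theorem~\ref{thm:Z}.

Suppose that $T$ is uniquely ergodic. The condition then says that $\operatorname{tr}_\nu(K_0(A))$ is dense in $\R$. Density implies $\RR(A)=0$ by \cite[Theorem~4.6]{LP}, and the converse holds by \cite[Proposition~1.10]{Phillips}. Finally, $A$ is $\mathcal Z$-stable \cite{TW}. Being simple, unital and finite, it has stable rank one \cite{Rordam}, and hence $\RR(A)\le1$ \cite{BP}.
\end{proof}

\begin{cor}\label{cor:sphere}
Let $T$ be a minimal homeomorphism of an infinite finite-dimensional Peano continuum $X$ with $H^1(X)=0$. Then
\[
\dad(X,\Z)=1,\quad\am(X,\Z)=2,\quad\tow(X,\Z)=3,\quad\ftow(X,\Z)\ge\dim(X).
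\]
\end{cor}

\begin{proof}
The first equality is Theorem~\ref{thm:pilgrim}. The upper bounds in the second and third are Proposition~\ref{prop:minimal}, and the lower bound in the third is Theorem~\ref{thm:lower}. A free $\Z$-action on a path-connected compact space has amenability dimension at least two by \cite[Theorem~1.1]{CY}; see the proof of \cite[Corollary~3.9]{LW}. The last inequality is \cite[Proposition~4.11]{Kerr}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bonicke} C.~B\"onicke, \emph{On the dynamic asymptotic dimension of \'etale groupoids}, arXiv:2307.07309.

\bibitem{BDLM} N.~Brodskiy, J.~Dydak, M.~Levin, and A.~Mitra, \emph{A Hurewicz theorem for the Assouad--Nagata dimension}, J. Lond. Math. Soc. (2) \textbf{77} (2008), 741--756.

\bibitem{BP} L.~G. Brown and G.~K. Pedersen, \emph{$C^*$-algebras of real rank zero}, J. Funct. Anal. \textbf{99} (1991), 131--149.

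\bibitem{CY} N.~Chinen and T.~Yamauchi, Mathematical Reviews entry MR5032552, cited after \cite{LW}.

\bibitem{Engelking} R.~Engelking, \emph{Theory of dimensions, finite and infinite}, Heldermann, Lemgo, 1995.

\bibitem{Exel} R.~Exel, \emph{Rotation numbers for automorphisms of $C^*$-algebras}, Pacific J. Math. \textbf{127} (1987), 31--89.

\bibitem{FH} A.~Fathi and M.~R. Herman, \emph{Existence de diff\'eomorphismes minimaux}, Ast\'erisque \textbf{49} (1977), 37--59.

\bibitem{GWY} E.~Guentner, R.~Willett, and G.~Yu, \emph{Dynamic asymptotic dimension: relation to dynamics, topology, coarse geometry, and $C^*$-algebras}, Math. Ann. \textbf{367} (2017), 785--829.

\bibitem{Kerr} D.~Kerr, \emph{Dimension, comparison, and almost finiteness}, J. Eur. Math. Soc. \textbf{22} (2020), 3697--3745.

\bibitem{Kuratowski} K.~Kuratowski, \emph{Topology, Vol.~II}, Academic Press, New York, 1968.

\bibitem{LLW} K.~Li, H.-C. Liao, and W.~Winter, \emph{The diagonal dimension of sub-$\mathrm C^*$-algebras}, arXiv:2303.16762.

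\bibitem{LW} K.~Li and G.~Wang, \emph{Diagonal and fine tower dimensions for minimal circle homeomorphisms and product actions}, arXiv:2611.19895.

\bibitem{LP} H.~Lin and N.~C. Phillips, \emph{Crossed products by minimal homeomorphisms}, J. Reine Angew. Math. \textbf{641} (2010), 95--122.

\bibitem{Lin} E.~Lindenstrauss, \emph{Lowering topological entropy}, J. Anal. Math. \textbf{67} (1995), 231--267.

\bibitem{Phillips} N.~C. Phillips, \emph{Real rank and property (SP) for direct limits of recursive subhomogeneous algebras}, arXiv:math/0405265.

\bibitem{Pilgrim} S.~Pilgrim, \emph{Topological rigidity of the dynamic asymptotic dimension}, arXiv:2309.08328.

\bibitem{Rordam} M.~R{\o}rdam, \emph{The stable and the real rank of $\mathcal Z$-absorbing $C^*$-algebras}, Internat. J. Math. \textbf{15} (2004), 1065--1084.

\bibitem{Szabo} G.~Szab\'o, \emph{The Rokhlin dimension of topological $\mathbb Z^m$-actions}, Proc. Lond. Math. Soc. (3) \textbf{110} (2015), 673--694.

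\bibitem{TW} A.~S. Toms and W.~Winter, \emph{Minimal dynamics and K-theoretic rigidity: Elliott's conjecture}, Geom. Funct. Anal. \textbf{23} (2013), 467--481.

\end{thebibliography}
\end{document}
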